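\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{The Ramsey number of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Sudakov proved that the random graph $G(n,d/n)$ has Ramsey number linear in $n$, with a constant lying between $2^{\Omega(d)}$ and $2^{O(d^2)}$. We close this gap by showing that the Ramsey number is $2^{\Theta(d)}n$, for any fixed number of colors. This follows from a deterministic theorem that places no restriction on the maximum degree: if the vertices of degree greater than $\Delta$ in an $n$-vertex graph induce a $k$-degenerate, $\chi$-colorable subgraph, then the graph has Ramsey number at most $2^{O(\Delta+k\chi)}n$.
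\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Ramsey number} $r(H;q)$ is the least $N$ such that every $q$-coloring of the edges of $K_N$ contains a monochromatic copy of $H$. We write $r(H)=r(H;2)$. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Burr and Erd\H{o}s~\cite{BE} conjectured that, for fixed $k$, such graphs have Ramsey number linear in their order. This was proved for graphs of bounded maximum degree by Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{CRST} and in general by Lee~\cite{Lee}.

Here we are concerned with the constant in this linear bound for a typical sparse graph. Let $G(n,p)$ be the random graph on $n$ vertices in which each edge appears independently with probability $p$. An event holds \emph{asymptotically almost surely}, or a.a.s., if its probability tends to $1$ as $n\to\infty$. In 2009, Fox and Sudakov~\cite{FS} showed that, for large fixed $d$, a.a.s.
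\[
2^{\Omega(d)}n\le r(G(n,d/n))\le 2^{O(d^2)}n .
\]
Their bounds for random bipartite graphs were nearly tight, but for $G(n,d/n)$ the order of the exponent was left open. Our first theorem determines it.

\begin{thm}\label{thm:random}
There are absolute constants $C$ and $d_0$ such that, for any $d=d(n)$ with $d_0\le d\le n$, the random graph $H=G(n,d/n)$ a.a.s.\ satisfies
\[
2^{d/3}n\le r(H;q)\le q^{Cqd}n\qquad\text{for every } q\ge2 .
\]
\end{thm}

The new part is the upper bound. Its proof uses only one property of the random graph, namely, that its vertices of unusually large degree span a very sparse subgraph.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all positive integers $\Delta,k,\chi$ and all $q\ge2$. If $H$ is an $n$-vertex graph whose vertices of degree greater than $\Delta$ induce a $k$-degenerate, $\chi$-colorable subgraph, then
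\[
r(H;q)\le q^{Cq(\Delta+k\chi)}n .
\]
\end{thm}

For example, $r(H)\le 2^{O(\Delta)}n$ whenever the vertices of degree greater than $\Delta$ induce a planar graph, or any $\sqrt{\Delta}$-degenerate graph, however large their degrees in $H$ may be. By a construction of Graham, R\"odl, and Ruci\'nski~\cite{GRR}, the exponential dependence on $\Delta$ is necessary.

The two extreme cases of Theorem~\ref{thm:main} were settled very recently. Dragani\'c and Sudakov~\cite{DS} proved that $r(H;q)\le 2^{O_q(\Delta)}n$ when $H$ has maximum degree $\Delta$, improving the two-color bound $2^{O(\Delta\log\Delta)}n$ of Conlon, Fox, and Sudakov~\cite{CFS}. Chen and Lin~\cite{CL} proved that $r(H)\le 2^{O(k\chi)}n$ when all of $H$ is $k$-degenerate and $\chi$-colorable. The first result gives the upper bound in Theorem~\ref{thm:random}, for fixed $q$, once $d\ge\log n$. For fixed $d$, however, the maximum degree of $G(n,d/n)$ is unbounded and it gives no linear bound. The second result gives $2^{O(d^2/\log d)}n$, since the chromatic number has order $d/\log d$.

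Our proof draws on both lines of work. From~\cite{DS} we take the idea that cliques of order $O(\Delta)$ suffice for embedding vertices of degree at most $\Delta$. We embed the other vertices by a random greedy algorithm which tolerates a few small candidate sets, an idea of Lee~\cite{Lee}. The difficulty lies in passing from one part to the other. A vertex of unbounded degree cannot be expected to suit all of its neighbors, so some vertices of small degree start out with arbitrarily small candidate sets, and these in turn endanger their own neighbors. We deal with this by giving each vertex a level that measures the damage. We show that the level can be made to fall by one with each step away from a damaged vertex, and that high levels are rare enough to be given parts of the host graph of their own. The argument is self-contained and does not assume the results of~\cite{CL} or~\cite{DS}.

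We do not know whether the factor $\chi$ can be removed from Theorem~\ref{thm:main}. This would give $r(H)\le2^{O(k)}n$ for all $k$-degenerate graphs, which remains open. Nor have we optimized our constants. The lower bound in Theorem~\ref{thm:random} holds with any constant below $1/2$ in place of $1/3$, and this suggests the following question.

\begin{prob}
Is it true that, for every $\varepsilon>0$ and every sufficiently large fixed $d$, a.a.s.\ $r(G(n,d/n))\le 2^{(1/2+\varepsilon)d}n$?
\end{prob}

\section{Graphs with many cliques}\label{sec:cliques}

For a graph $G$, let $\kappa_j(G)$ be the probability that $j$ independent, uniformly random vertices of $G$ are pairwise adjacent, with $\kappa_0(G)=1$. We will deduce Theorem~\ref{thm:main} from the following statement about a single color.

\begin{thm}\label{thm:density}
Let $H$ be as in Theorem~\ref{thm:main}, and set $s=\Delta+k\chi$ and $m=100s$. Let $0<\theta\le 1/m$. If $G$ is a graph on $N\ge\theta^{-64}n$ vertices with $\kappa_{2m}(G)\ge\theta^{2m}$, then $G$ contains $H$.
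\end{thm}

We fix some notation for the proof. Let $A$ be the set of vertices of $H$ of degree greater than $\Delta$, and let $B=V(H)\setminus A$. Write $V=V(G)$ and $\kappa_j=\kappa_j(G)$. For $S\subseteq V$, let $\Gamma(S)$ be the set of common neighbors of $S$ in $G$, with $\Gamma(\emptyset)=V$. Where convenient, we identify a tuple with the set of its entries. The \emph{density} of a set $\cF\subseteq V^h$ is $|\cF|/N^h$.

The sizes of candidate sets will be measured against the thresholds
\[
\eta_0=\theta^{16},\qquad \eta_{\ell+1}=\eta_\ell^2\quad(\ell\ge0).
\]
Note that $\eta_0\le m^{-16}$, that $\sum_\ell\eta_\ell\le2\eta_0$, and that $n\le\eta_0^4N$.

\subsection{Preparing the host graph}

We begin by reserving a part of $V$ for each threshold.

\begin{lem}\label{lem:pools}
There are disjoint sets $W_0,W_1,\ldots\subseteq V$ with the following property. If $\eta_\ell^4N\ge1$, $|S|\le3m$, and $|\Gamma(S)|\ge\eta_\ell N$, then $|\Gamma(S)\cap W_\ell|\ge\eta_\ell^2N/2$.
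\end{lem}

\begin{proof}
Assign each vertex independently to at most one of the sets, choosing $W_\ell$ with probability $\eta_\ell$. For $\ell$ and $S$ as in the statement, $|\Gamma(S)\cap W_\ell|$ is binomial with mean at least $\eta_\ell^2N\ge\sqrt N$. By Chernoff's inequality, it is less than half its mean with probability at most $e^{-\sqrt N/8}$. There are at most $N^{3m+2}$ relevant pairs $(\ell,S)$. Since $N\ge m^{64}$ and $m\ge100$, the union bound completes the proof.
\end{proof}

Next, we choose the order of the clique that will guide the embedding. Let $m'$ maximize $\kappa_j\theta^{-2j}$ over $0\le j\le2m$. The value at $j=2m$ is at least $\theta^{-2m}$, while the value at any $j<m$ is smaller than this. Hence $m\le m'\le2m$, and
\begin{equation}\label{eq:ratio}
\kappa_{m'}\ge\theta^{2i}\kappa_{m'-i}\qquad\text{for all }0\le i\le m'.
\end{equation}
Set $t=40k$ and $M=m'-\chi t$. As $\chi t\le40s$, we have $M\ge60s$ and $M\ge m'/2$. We split a sequence of $m'$ vertices of $G$ into single vertices $z_1,\ldots,z_M$ and $t$-tuples $T_1,\ldots,T_\chi$, and write $Z=\{z_1,\ldots,z_M\}$. Such a sequence determines two kinds of unwanted tuples, one for each part of $H$.

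For the vertices of large degree, given $c\in[\chi]$ and a tuple $R$ of vertices of $G$, let
\[
L_c(R)=\Gamma\Big(R\cup Z\cup\bigcup_{c'\ne c}T_{c'}\Big).
\]
For $0\le h\le k$, define
\[
\cA(\ell,c,h)=\{R\in V^h:\ T_c\subseteq L_c(R)\text{ and }|L_c(R)|<\eta_\ell N\}.
\]

The vertices of small degree will be embedded in rounds numbered $M,M-1,\ldots,1$, and we regard $A$ as having been embedded in round $M+1$. A \emph{record} is a sequence
\[
\rho=\big((v_1,j_1),\ldots,(v_h,j_h)\big),\qquad 0\le h\le\Delta,\quad v_i\in V,\quad j_i\in[M+1].
\]
It will list the images of the neighbors of a vertex together with their rounds. For $j\in[M]$, let
\[
U_j(\rho)=\Gamma\big(\{v_i:j_i>j\}\cup\{z_1,\ldots,z_{j-1}\}\big).
\]
We call $\rho$ \emph{$\ell$-bad} if $z_j\in U_j(\rho)$ and $|U_j(\rho)|<\eta_\ell N$ for every $j\in[M]\setminus\{j_1,\ldots,j_h\}$.

To avoid bad records, we look ahead in the manner of~\cite{Conlon,FSdensity}. Writing $|\rho|$ for the length of $\rho$, define
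\[
w_\ell(\rho)=\sum_{\sigma}(\eta_\ell^6N)^{|\rho|-|\sigma|},
\]
where the sum is over all $\ell$-bad records $\sigma$ having $\rho$ as an initial segment, with $\sigma=\rho$ allowed. We call $\rho$ \emph{$\ell$-safe} if $w_\ell(\rho)<1$.

\begin{lem}\label{lem:safe}
Let $\rho$ be an $\ell$-safe record. Then $\rho$ is not $\ell$-bad. Moreover, if $|\rho|<\Delta$ and $j\in[M]$, then there are fewer than $\eta_\ell^6N$ vertices $v$ for which the extended record $(\rho,(v,j))$ is not $\ell$-safe.
\end{lem}

\begin{proof}
If $\rho$ were $\ell$-bad, the term $\sigma=\rho$ would contribute $1$ to $w_\ell(\rho)$. The second statement follows from
\[
\sum_{v\in V}w_\ell(\rho,(v,j))\le\eta_\ell^6N\,w_\ell(\rho)<\eta_\ell^6N.\qedhere
\]
\end{proof}

For $0\le h\le\Delta$, let $\cB(\ell,h)$ be the set of $(v_1,\ldots,v_h)\in V^h$ for which the record $((v_1,M+1),\ldots,(v_h,M+1))$ is not $\ell$-safe. A dependent random choice argument shows that one clique makes both kinds of unwanted tuples rare at every threshold.

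\begin{lem}\label{lem:clique}
The vertices of $Z,T_1,\ldots,T_\chi$ can be chosen to form a clique of order $m'$ in such a way that every $\cA(\ell,c,h)$ has density at most $\eta_\ell^{19k}$ and every $\cB(\ell,h)$ has density at most $\eta_\ell^{19\Delta}$.
\end{lem}

\begin{proof}
Choose the $m'$ vertices independently and uniformly at random, and let $\cK$ be the event that they are pairwise adjacent. Thus $\pr[\cK]=\kappa_{m'}$.

Fix $\ell$, $c$, and $R\in V^h$. The set $L_c(R)$ does not depend on $T_c$. Exposing $T_c$ last, we see that
\[
\pr[\cK\text{ and }R\in\cA(\ell,c,h)]\le\kappa_{m'-t}\,\eta_\ell^t .
\]
By~\eqref{eq:ratio}, the expected density of $\cA(\ell,c,h)$, conditioned on $\cK$, is therefore at most $(\eta_\ell/\theta^2)^t\le\eta_\ell^{t/2}=\eta_\ell^{20k}$.

Now fix a record $\rho$ and expose $z_1,\ldots,z_M$ in this order. Since $U_j(\rho)$ is determined by $z_1,\ldots,z_{j-1}$, the probability that $\rho$ is $\ell$-bad is at most $\eta_\ell^{M-\Delta}$. By~\eqref{eq:ratio}, we have $\kappa_{m'}\ge\theta^{2m'}\ge\theta^{4M}\ge\eta_\ell^{M/4}$. As $\Delta\le M/4$, it follows that
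\[
\pr[\rho\text{ is $\ell$-bad}\mid\cK]\le\eta_\ell^{M/2}\le\eta_\ell^{30\Delta}.
\]
A record has at most $((M+1)N)^i$ extensions by $i$ entries. Since $M+1$ and $\Delta+1$ are both at most $\eta_\ell^{-1}$, every record $\rho$ satisfies
\[
\ex[w_\ell(\rho)\mid\cK]\le\sum_{i=0}^{\Delta}\big((M+1)\eta_\ell^{-6}\big)^i\,\eta_\ell^{30\Delta}\le\eta_\ell^{22\Delta}.
\]
Hence the expected density of $\cB(\ell,h)$, conditioned on $\cK$, is at most $\eta_\ell^{22\Delta}$.

By Markov's inequality, each of the required bounds with index $\ell$ fails with conditional probability at most $\eta_\ell$. There are $\chi(k+1)+\Delta+1\le2s$ bounds for each $\ell$, and $2s\sum_\ell\eta_\ell<1$. So some clique satisfies all of them.
\end{proof}

From now on, we fix the sets $W_\ell$ of Lemma~\ref{lem:pools} and the clique of Lemma~\ref{lem:clique}. Each vertex $x$ of $H$ will receive a \emph{level} $\lambda(x)\ge0$, and its image $\phi(x)$ will lie in $W_{\lambda(x)}$.

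\subsection{Vertices of large degree}

Fix a proper coloring $c:A\to[\chi]$ of $H[A]$ and an order on $A$ in which every vertex has at most $k$ earlier neighbors. We treat the vertices $x\in A$ in this order, as follows.

\begin{enumerate}
\item Let $R_x$ be the tuple of images of the earlier neighbors of $x$ in $A$. Let $\lambda(x)$ be the least $\ell\ge0$ with $|L_{c(x)}(R_x)|\ge\eta_\ell N$.
\item If $L_{c(x)}(R_x)\cap W_{\lambda(x)}$ has fewer than $\eta_{\lambda(x)}^3N$ unused vertices, halt.
\item Otherwise, choose $\phi(x)$ uniformly at random from these unused vertices.
\end{enumerate}

The earlier neighbors of $x$ have colors other than $c(x)$, so their images are adjacent to all of $T_{c(x)}$. The same is true of the clique vertices outside $T_{c(x)}$. Thus $T_{c(x)}\subseteq L_{c(x)}(R_x)$. In particular, $\lambda(x)$ is well defined, and
\begin{equation}\label{eq:level}
\lambda(x)\ge\ell+1\quad\text{implies}\quad R_x\in\cA(\ell,c(x),h),
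\end{equation}
where $h$ is the length of $R_x$. If the algorithm does not halt, it embeds $H[A]$ into $\Gamma(Z)$. In what follows, an event concerning a level or an image is understood to include the requirement that it has been defined.

\begin{lem}\label{lem:tail}
For every $\ell\ge0$, the following hold.
\begin{enumerate}
\item[(i)] Every $x\in A$ satisfies $\pr[\lambda(x)\ge\ell+1]\le\eta_{\ell+1}^5$.
\item[(ii)] Let $1\le D\le s$ and $0\le h\le D$. If $x_1,\ldots,x_h$ are distinct vertices of $A$ and $\cF\subseteq V^h$ has density at most $\eta_\ell^{19D}$, then
\[
\pr[(\phi(x_1),\ldots,\phi(x_h))\in\cF]\le\eta_{\ell+1}^5 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We first prove (ii) under the assumption that $x_1,\ldots,x_h$ satisfy (i) for all $\ell$. The probability that one of them has level at least $\ell+2$ is then at most $s\eta_{\ell+2}^5=s\eta_{\ell+1}^{10}$. On the other hand, whatever the previous history, the probability that $x_i$ receives a level at most $\ell+1$ and is mapped to a specified vertex is at most $1/(\eta_{\ell+1}^3N)=1/(\eta_\ell^6N)$. Multiplying these bounds in the order of embedding and summing over $\cF$, we find that the probability in (ii) is at most
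\[
s\eta_{\ell+1}^{10}+\eta_\ell^{19D-6h}\le s\eta_{\ell+1}^{10}+\eta_{\ell+1}^{6}\le\eta_{\ell+1}^5 .
\]

We now obtain (i) by induction along the order on $A$. Indeed, if (i) holds for all vertices before $x$, then (ii) holds for the earlier neighbors of $x$. By~\eqref{eq:level} and Lemma~\ref{lem:clique}, applying it with $D=k$ and $\cF=\cA(\ell,c(x),h)$ gives (i) for $x$. This also completes the proof of (ii).
\end{proof}

\subsection{Assigning the remaining levels}

Suppose that all of $A$ has been embedded. The \emph{initial record} of $y\in B$ is the sequence of pairs $(\phi(x),M+1)$, where $x$ runs through the neighbors of $y$ in $A$ in their given order. Let $b(y)$ be the least $b\ge0$ such that this record is $\ell$-safe for every $\ell\ge b$. This exists because no record is $\ell$-bad once $\eta_\ell N\le1$.

The numbers $b(y)$ cannot serve as levels themselves, since a vertex with a very small candidate set may have no choice that suits a neighbor with a much larger one. We therefore define
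\[
\lambda(y)=\max_{x}\big(b(x)-\operatorname{dist}(x,y)\big),
\]
where $x$ ranges over the component of $y$ in $H[B]$ and distances are measured in $H[B]$. Then $\lambda(y)\ge b(y)$, so the initial record of $y$ is $\lambda(y)$-safe. Moreover,
\begin{equation}\label{eq:lip}
|\lambda(x)-\lambda(y)|\le1\qquad\text{for every edge $xy$ of $H[B]$.}
\end{equation}
Because the thresholds fall doubly exponentially, high levels remain rare after this smoothing.

\begin{lem}\label{lem:count}
With positive probability, all of $A$ is embedded and, for every $\ell\ge0$, at most $\eta_\ell^4N$ vertices of $H$ have level $\ell$.
\end{lem}

\begin{proof}
Let $n_\ell$ be the number of vertices that receive level $\ell$. If the algorithm halts, this count includes the vertex at which it halts, but no later vertex of $A$ and no vertex of $B$.

If $b(y)=\ell+1$, then the initial record of $y$ is not $\ell$-safe. That is, the images of its $h\le\Delta$ neighbors in $A$ form a tuple in $\cB(\ell,h)$. By Lemma~\ref{lem:clique} and Lemma~\ref{lem:tail}(ii) with $D=\Delta$, this has probability at most $\eta_{\ell+1}^5$.

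Let $\ell\ge1$. A vertex of $B$ with level $\ell$ lies at some distance $i\ge0$ from a vertex $x$ with $b(x)=\ell+i$, and at most $\Delta^i$ vertices lie at distance $i$ from a given $x$ in $H[B]$. Using Lemma~\ref{lem:tail}(i) for the vertices of $A$, together with $\eta_{\ell+i}\le\eta_\ell\eta_0^i$, we obtain
\[
\ex[n_\ell]\le n\eta_\ell^5+n\sum_{i\ge0}\Delta^i\eta_{\ell+i}^5\le3n\eta_\ell^5 .
\]
By Markov's inequality, the probability that $n_\ell>\eta_\ell^4N$ for some $\ell\ge1$ is at most $3\sum_\ell\eta_\ell<1$. Since $n_0\le n\le\eta_0^4N$, with positive probability we have $n_\ell\le\eta_\ell^4N$ for every $\ell\ge0$.

It remains to see that the algorithm does not halt in this case. If $x\in A$ receives level $\ell$, then $\eta_\ell^4N\ge n_\ell\ge1$. The set $L_{c(x)}(R_x)$ is the common neighborhood of at most $m'+k\le3m$ vertices, so Lemma~\ref{lem:pools} applies to it. The number of unused vertices in Step 2 is thus at least $\eta_\ell^2N/2-\eta_\ell^4N\ge\eta_\ell^3N$, as required.
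\end{proof}

\subsection{Vertices of small degree}

The rest of the embedding is deterministic.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix an outcome as in Lemma~\ref{lem:count}. Each unembedded vertex $y\in B$ carries a record $\rho(y)$, which starts as its initial record. Whenever a neighbor $x$ of $y$ is embedded in round $j$, we append $(\phi(x),j)$ to $\rho(y)$. We will ensure that $\rho(y)$ stays $\lambda(y)$-safe.

In round $j$, for $j=M,M-1,\ldots,1$, we examine each unembedded vertex $x\in B$ once, in any order. We embed $x$ if, when it is examined,
\begin{enumerate}
\item[(a)] no neighbor of $x$ has yet been embedded in round $j$, and
\item[(b)] $|U_j(\rho(x))|\ge\eta_{\lambda(x)}N$.
\end{enumerate}
Otherwise, $x$ waits for the next round.

Suppose that (a) and (b) hold, and write $\ell=\lambda(x)$. We claim that some unused vertex of $U_j(\rho(x))\cap W_\ell$ can be taken as $\phi(x)$ while keeping the record of every unembedded neighbor $y$ of $x$ $\lambda(y)$-safe. We have $\eta_\ell^4N\ge1$ and $M+\Delta\le3m$, so Lemma~\ref{lem:pools} shows that $U_j(\rho(x))\cap W_\ell$ has at least $\eta_\ell^2N/2$ vertices. At most $\eta_\ell^4N$ of them have been used. If $y$ is an unembedded neighbor of $x$, then $|\rho(y)|<\Delta$, and $\eta_{\lambda(y)}^2\le\eta_\ell$ by~\eqref{eq:lip}. By Lemma~\ref{lem:safe}, $y$ therefore rules out at most $\eta_{\lambda(y)}^6N\le\eta_\ell^3N$ choices. The claim follows, since
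\[
\eta_\ell^2/2-\eta_\ell^4-\Delta\eta_\ell^3>0 .
\]

By (a), all embedded neighbors of $x$ were embedded in rounds with numbers greater than $j$. Hence $\phi(x)\in U_j(\rho(x))$ is adjacent to all of their images, and $\phi$ remains a partial embedding of $H$. Note also that the image of a vertex embedded in round $j$ is adjacent to $z_1,\ldots,z_{j-1}$. This is true for $j=M+1$ as well, since $\phi(A)\subseteq\Gamma(Z)$.

Finally, suppose that some $y\in B$ is never embedded. Let $\rho$ be its final record, and let $j\in[M]$ be any round in which no neighbor of $y$ was embedded. Then $y$ satisfied (a) in round $j$, so it failed (b). At that moment, its record consisted of exactly those entries of $\rho$ whose round is greater than $j$. Therefore $|U_j(\rho)|<\eta_{\lambda(y)}N$. The vertices in these entries are adjacent to $z_j$, and so are $z_1,\ldots,z_{j-1}$, which gives $z_j\in U_j(\rho)$. Thus $\rho$ is $\lambda(y)$-bad. As it is also $\lambda(y)$-safe, this contradicts Lemma~\ref{lem:safe}.
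\end{proof}

To pass to Ramsey numbers, we need only count monochromatic cliques.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=100(\Delta+k\chi)$, $Q=q^{2qm}$, and $\theta=Q^{-2}$, so that $\theta\le1/m$. Consider a $q$-coloring of $K_N$ with $N\ge\theta^{-64}n$, and let $G_1,\ldots,G_q$ be its color classes. With probability at least $1/2$, a sample of $Q$ independent, uniformly random vertices has no repetition. By the Erd\H{o}s--Szekeres bound $r(K_{2m};q)\le Q$, such a sample contains a monochromatic $K_{2m}$. Hence
\[
\binom{Q}{2m}\sum_{i=1}^q\kappa_{2m}(G_i)\ge\frac12,
\]
so that $\kappa_{2m}(G_i)\ge(2qQ^{2m})^{-1}\ge\theta^{2m}$ for some $i$. By Theorem~\ref{thm:density}, $G_i$ contains $H$. Since $\theta^{-64}=q^{256qm}$, the result follows.
\end{proof}

\section{Random graphs}\label{sec:random}

We first check that the random graph meets the hypothesis of Theorem~\ref{thm:main} with $\Delta=O(d)$ and with $k$ and $\chi$ absolute constants.

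\begin{lem}\label{lem:sparse}
Let $1\le d\le n$. A.a.s.\ the vertices of degree greater than $100d$ in $G(n,d/n)$ induce a $2$-degenerate subgraph.
\end{lem}

\begin{proof}
Let $A$ be the set of these vertices, and put $p=d/n$, $\alpha=(10d)^{-4}$, and $a=\lceil\alpha n\rceil$. If $|A|\ge a$, then some set of $a$ vertices meets at least $u=\lceil50da\rceil$ edges. The probability of this is at most
\[
\binom na\binom{an}{u}p^u\le\Big(\frac e\alpha\Big)^a\Big(\frac{e}{50}\Big)^{50da}\le e^{-da}.
\]
This tends to $0$, because $da\ge\max\{d,\alpha n\}\ge10^{-4}n^{1/5}$. So a.a.s.\ $|A|<\alpha n$.

It now suffices to show that a.a.s.\ every nonempty set of $h\le\alpha n$ vertices spans fewer than $3h/2$ edges, for then every subgraph on a subset of $A$ has a vertex of degree at most $2$. This is automatic for $h\le3$, so we may assume that $\alpha n\ge4$, and hence that $d\le n^{1/4}$. The probability that some set of $h$ vertices spans at least $u=\lceil3h/2\rceil$ edges is at most
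\[
\binom nh\Big(\frac{eh^2p}{2u}\Big)^{u}\le\Big(\frac{en}{h}\Big)^h\Big(\frac{dh}{n}\Big)^{3h/2}=\Big(\frac{e^2d^3h}{n}\Big)^{h/2}.
\]
For $h\le\alpha n$, this is at most $2^{-h}$. For each fixed $h$ it also tends to $0$, since $d^3/n\le n^{-1/4}$. The sum over $h$ therefore tends to $0$.
\end{proof}

For completeness, we also prove the lower bound. The construction, a blow-up of a random coloring, is that of Graham, R\"odl, and Ruci\'nski~\cite{GRR}. See also~\cite{FS}.

\begin{prop}\label{prop:lower}
For every $0<\varepsilon<1/2$, there is $d_0$ such that, for $d_0\le d\le n$, a.a.s.\ $r(G(n,d/n))\ge2^{(1/2-\varepsilon)d}n$.
\end{prop}

\begin{proof}
Let $\gamma=\varepsilon/10$ and $K=\lfloor2^{(1-\varepsilon)d/2}\rfloor$. A.a.s.\ $H=G(n,d/n)$ has $u\ge(1-\gamma)dn/2$ edges. We condition on the value of $u$, so that $E(H)$ is a uniformly random set of $u$ pairs.

Suppose first that $d\ge\sqrt n$. The expected number of monochromatic copies of $H$ in a random $2$-coloring of the complete graph on $K$ vertices is at most $2^{1-u}K^n<1$. Hence $r(H)>K\ge2^{(1/2-\varepsilon)d}n$ for large $n$.

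Suppose now that $d<\sqrt n$. There is a $2$-coloring of the pairs from $[K]$ in which every $S\subseteq[K]$ contains at most
\begin{equation}\label{eq:disc}
\Big(\frac12+\gamma\Big)\binom{|S|}{2}+\gamma^{-1}|S|\ln K
\end{equation}
pairs of each color. Indeed, by Hoeffding's inequality, a random coloring violates this for a given set $S$ and a given color with probability at most $K^{-8|S|}$. Replace each element of $[K]$ by a class of $b=\lfloor\gamma^2n/(4d)\rfloor$ vertices. Edges between classes inherit their color, and edges within a class are colored arbitrarily.

Fix a color and a map $f:V(H)\to[K]$ whose fibers have sizes $n_1,\ldots,n_K\le b$. Call a pair of vertices of $H$ \emph{allowed} if $f$ sends it to a single element or to a pair of the fixed color. Apply~\eqref{eq:disc} to a random set $S$ that contains each $i$ independently with probability $n_i/b$, take expectations, and multiply by $b^2$. Adding the pairs inside fibers, we see that the number of allowed pairs is at most
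\[
\Big(\frac12+\gamma\Big)\binom n2+\gamma^{-1}bn\ln K+\frac{bn}{2}\le\Big(\frac12+2\gamma\Big)\binom n2
\]
for large $n$. A monochromatic copy of $H$ yields a color and a map $f$ for which every edge of $H$ is allowed. The probability that there is such a copy is therefore at most
\[
2K^n\Big(\frac12+2\gamma\Big)^{u}\le2\cdot2^{(1-\varepsilon)dn/2-(1-6\gamma)(1-\gamma)dn/2}=o(1).
\]
Thus a.a.s.\ $r(H)>Kb\ge\gamma^2Kn/(8d)$, which is at least $2^{(1/2-\varepsilon)d}n$ if $d_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Every $2$-degenerate graph is $3$-colorable. By Lemma~\ref{lem:sparse}, a.a.s.\ Theorem~\ref{thm:main} therefore applies to $H$ with $\Delta=\lceil100d\rceil$, $k=2$, and $\chi=3$. Since $\Delta+k\chi\le107d$, this gives the upper bound for all $q$ at once. The lower bound follows from Proposition~\ref{prop:lower} with $\varepsilon=1/6$, as $r(H;q)\ge r(H)$.
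\end{proof}

\end{document}
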